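\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\im}{{\rm i}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\uno}{{\bf 1}}
\newcommand{\meas}{\operatorname{meas}}
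\newcommand{\diag}{\operatorname{diag}}

\title{Reducibility of the Quantum Harmonic Oscillator with Quadratic
Quasiperiodic Perturbation by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the reducibility theorem of Bambusi, Gr\'ebert,
Maspero and Robert for the $d$-dimensional quantum harmonic oscillator with a
time quasiperiodic perturbation of degree two. The KAM iteration is replaced by
one application of the contraction principle in a weighted space of Fourier
series.
\end{abstract}

\section{Introduction and statement}

This note is about the reducibility of the Schr\"odinger equation
\begin{equation}\label{schro}
\im\dot\psi=\big(H_0+\eps W(\om t,x,-\im\nabla)\big)\psi\ ,\qquad
H_0:=-\Delta+\sum_{j=1}^d\nu_j^2x_j^2\ ,\qquad x\in\R^d\ .
\end{equation}
The numbers $\nu_j>0$ are arbitrary, and the forcing frequency $\om$ ranges over
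$\cD:=(0,2\pi)^n$. The symbol $W(\theta,x,\xi)$ is real, analytic in
$\theta\in\T^n$ and polynomial of degree at most two in $(x,\xi)$. It is
quantized by the Weyl rule.

Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR} showed that, for small $\eps$
and most $\om$, a quasiperiodic unitary transformation makes \eqref{schro}
autonomous. Their argument has two parts. The first is the exact correspondence
between classical and quantum quadratic Hamiltonians, used earlier in
\cite{HLS}, and we keep it. The second, which contains the difficulty, is a KAM
theorem for the classical system. It is proved by a Newton scheme, with
sequences of analyticity widths, Fourier truncations, small divisor thresholds
and parameter sets. Each step needs its own measure estimate and its own
extension in $\om$.

We replace this second part by one fixed point equation. The classical system is
deformed continuously, and its $k$-th Fourier mode is damped at the rate
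$2(1+|k|)^{-2n-1}$. This rate is so small that it absorbs the small divisor, so
the generator of the deformation is as regular as the perturbation. An
elementary bilinear estimate (Lemma \ref{bil}) then gives the whole deformation
by contraction. There is no induction, no truncation and no loss of analyticity
along the deformation. Resonant frequencies are removed once, after the final
normal form has been found.

\vskip10pt

We now describe the earlier work and the ideas that we borrow. KAM proofs of
reducibility include \cite{Eli,JS} for finite dimensional systems and
\cite{Com,BG,EK} for Schr\"odinger equations. After \cite{BGMR}, quadratic
perturbations were studied for $d=1$ in \cite{LZZ,LLZ1}, again through KAM
theory, and the growth of Sobolev norms in reducible systems was classified in
\cite{LLZ2}.

Closest in aim is the work of Alazard and Shao \cite{AS1,AS2}, who obtain KAM
theorems from standard fixed point theorems by means of paradifferential
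calculus. Their theorem on matrix systems concerns small odd matrices, for which
the normal form is zero. Like them, we extend the inverse of the homological
operator to all frequencies before solving, but we need no paradifferential
calculus.

Closest in method are the flow equations of Wegner \cite{Weg} and
G{\l}azek--Wilson \cite{GW}, applied to driven systems in the physics papers
\cite{VMM,VLBF}, and Treschev's continuous averaging. In the normalization flows
of \cite{Tre,Che} each mode is damped at a rate equal to its small divisor. The
general lower bound on the radius of analyticity then tends to zero along the
flow, and the proof of the Siegel--Brjuno theorem in \cite{Che} combines the
flow with a superconvergent iteration. A continuous parameter was already used
against loss of derivatives by Nash \cite{Nash}, and slowly converging KAM
schemes are due to R\"ussmann (see \cite{Pos}). Linearizing at the final normal
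form is the idea of Moser's modifying terms \cite{Mos}. Our function space is
modelled on those used for small solutions of the Navier--Stokes equations in
\cite{LL,Bae}. What we believe to be new is the choice of damping rate and norm
which turns the flow into a contraction problem.

\vskip10pt

The statement requires two definitions. For $s\ge0$, let $\cH^s$ be the domain
of $H_0^{s/2}$, with norm $\|\psi\|_s:=\|H_0^{s/2}\psi\|_{L^2}$. For
$\om\in\cD$, let
\begin{equation}\label{gom}
\gamma_\om:=\inf\ |k|^n\,|\om\cdot k\pm2\nu_j\pm2\nu_l|\ ,
\end{equation}
where the infimum is over $k\in\Z^n\setminus\{0\}$, $1\le j,l\le d$ and all
choices of signs. This is the Diophantine constant of the unperturbed system.
It does not depend on $\eps$ or $W$, and $\gamma_\om\le\om_1<2\pi$.

\begin{theorem}\label{main}
There are positive constants $\eps_*$, $C$ and $C_s$ $(s\ge0)$ with the
following property. For $0<|\eps|<\eps_*$ there is a compact set
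$\cE_\eps\subset\cD$, with $\meas(\cD\setminus\cE_\eps)\le C|\eps|$, on which
$\gamma_\om\ge|\eps|$. For each $\om\in\cE_\eps$ there are unitary operators
$U_\om(\theta)$ on $L^2(\R^d)$, $\theta\in\T^n$, such that the substitution
$\psi=U_\om(\om t)\varphi$ turns \eqref{schro} into
\[
\im\dot\varphi=H_\infty\varphi\ .
\]
The operator $H_\infty$ is time independent, positive definite and unitarily
equivalent to
\[
\sum_{j=1}^d\nu_j^\infty(x_j^2-\partial_{x_j}^2)+e_\infty\ ,\qquad\text{with}
\quad|\nu_j^\infty-\nu_j|\le C|\eps|\ ,\quad|e_\infty|\le C|\eps|\ .
\]
Moreover, for all $s,r\ge0$:
\begin{itemize}
\item[(i)] $\theta\mapsto U_\om(\theta)\psi$ belongs to $C^0(\T^n;\cH^s)$ for
every $\psi\in\cH^s$;
\item[(ii)] $\|\uno-U_\om(\theta)\|_{\cL(\cH^{s+2};\cH^s)}\le
C_s\gamma_\om^{-1}|\eps|$ for every $\theta\in\T^n$;
\item[(iii)] $U_\om\in C^r(\T^n;\cL(\cH^{s+2r+2};\cH^s))$.
\end{itemize}
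\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{BGMR}, with $|\eps|$ in place of $|\eps|^{1/9}$ in
the measure estimate and $2r$ in place of $4r$ in (iii).
\end{remark}

\begin{remark}\label{explicit}
Two points are made explicit here. First, the constant in (ii) is chosen after
$\om$ in \cite{BGMR}; we find it to be $C_s/\gamma_\om$, independent of $\eps$.
Second, the scalar $e_\infty$ is not written in \cite{BGMR}. It is invisible in
the classical equations, and it disappears if $U_\om(\om t)$ is multiplied by
the phase $e^{-\im e_\infty t}$. Both points are forced: Appendix \ref{app}
shows that the statement is false with a constant in (ii) uniform in $\om$, and
also with $e_\infty=0$.
\end{remark}

As in \cite{BGMR}, one deduces that the Sobolev norms do not grow.

\begin{corollary}\label{cor}
For $\om\in\cE_\eps$ and $s\ge0$, the solutions of \eqref{schro} satisfy
$C_s^{-1}\|\psi(0)\|_s\le\|\psi(t)\|_s\le C_s\|\psi(0)\|_s$ for all $t\in\R$.
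\end{corollary}

\section{Proof}\label{sec:proof}

Constants $C$ depend only on $d,n,\nu$ and $W$. Vectors carry the Euclidean norm
and linear maps the operator norm. For a function
$f=\sum_kf_ke^{\im k\cdot\theta}$ on $\T^n$ we put
\[
\partial_\om f:=\om\cdot\nabla_\theta f\ ,\qquad
|f|_\sigma:=\sum_ke^{\sigma|k|}|f_k|\ ,
\]
so that $|fg|_\sigma\le|f|_\sigma|g|_\sigma$.

Write $z=(x,\xi)$ and
$J=\left(\begin{smallmatrix}0&\uno\\-\uno&0\end{smallmatrix}\right)$. Let $\cQ$
be the space of real polynomials in $z$ of degree at most two, with any fixed
norm. For $p\in\cQ$, the flow $\phi_p^u$ of $\dot z=J\nabla p$ is affine. Let
$\g:={\rm sp}(2d,\R)$ be the Lie algebra of real matrices $M$ with $JM$
symmetric, and put
\[
q_M(z):=-\tfrac12\,z\cdot JMz\ .
\]
The flow of $q_M$ is $e^{uM}$, and $q_M\circ G=q_{G^{-1}MG}$ for symplectic $G$.
The symbol of the Hamiltonian in \eqref{schro} has the form
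\begin{equation}\label{symbol}
q_{A+\eps P(\theta)}(z)+\eps\,b(\theta)\cdot z+\eps\,c(\theta)\ ,
\end{equation}
with $P,b,c$ real analytic. Here $q_A=\sum_j(\xi_j^2+\nu_j^2x_j^2)$, so the
eigenvalues of $A$ are $\pm2\im\nu_j$.

\begin{remark}\label{facts}
Let $f^w$ denote the Weyl quantization of a polynomial $f$, and let
$\cS=\bigcap_s\cH^s$ be the Schwartz space. We use three textbook facts (see
\cite{Fol,CR,Hor}).
\begin{itemize}
\item[(a)] If $f$ has degree $m$, then $f^w\in\cL(\cH^{s+m};\cH^s)$. For integer
$m\geq0$, the norm $\|\psi\|_m$ is equivalent to
$\sum_{|\alpha|\le m}\|(z^\alpha)^w\psi\|_0$.
\item[(b)] If $p\in\cQ$, then $p^w$ is essentially selfadjoint on $\cS$, its
unitary group acts smoothly on $\cS$, and
$e^{\im up^w}f^we^{-\im up^w}=(f\circ\phi_p^u)^w$.
\item[(c)] If $q_B$ is positive definite and $\pm2\im\nu_j'$, $\nu_j'>0$, are the
eigenvalues of $B$, then $q_B^w$ is unitarily equivalent to
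$\sum_j\nu'_j(x_j^2-\partial_{x_j}^2)$. This is Williamson's normal form
combined with (b).
\end{itemize}
\end{remark}

\begin{lemma}\label{flow}
Let $p,\ell:\T^n\to\cQ$ be smooth and bounded by $K$.
\begin{itemize}
\item[(1)] The substitution $\psi=e^{-\im p^w(\om t)}\varphi$ changes a
Hamiltonian with symbol $h(\om t)\in\cQ$ into the one with symbol
\begin{equation}\label{rule}
h\circ\phi_p^1-\int_0^1(\partial_\om p)\circ\phi_p^u\,du\ .
\end{equation}
\item[(2)] The map $U:=e^{-\im p^w}e^{-\im\ell^w}$ has properties (i) and (iii)
of Theorem \ref{main}, and
\[
\|U^{\pm1}\|_{\cL(\cH^s)}\le C_{s,K}\ ,\qquad
\|\uno-U\|_{\cL(\cH^{s+2};\cH^s)}\le C_{s,K}(|p|+|\ell|)\ .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (b), $\|(z^\alpha)^we^{-\im p^w}\psi\|_0=
\|(z^\alpha\circ\phi_p^1)^w\psi\|_0$. By (a) and interpolation, $e^{-\im p^w}$ is
therefore bounded on every $\cH^s$, uniformly as long as $\phi_p^1$ stays in a
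bounded set of affine maps. Duhamel's formula
\[
e^{-\im\tilde p^w}-e^{-\im p^w}=-\im\int_0^1e^{-\im(1-u)p^w}(\tilde p-p)^w
e^{-\im u\tilde p^w}du
\]
now shows that $p\mapsto e^{-\im p^w}\in\cL(\cH^{s+2};\cH^s)$ is Lipschitz on
bounded subsets of $\cQ$. This gives the two estimates, and (i) follows by
density. The same formula and (b) give, on $\cS$,
\[
\im\,\partial_{\theta_j}e^{-\im p^w}=e^{-\im p^w}
\Big(\int_0^1(\partial_{\theta_j}p)\circ\phi_p^u\,du\Big)^w\ .
\]
This proves (1), because $\psi=V(\om t)\varphi$ changes $H$ into
$V^*HV-\im V^*\partial_\om V$. Repeated differentiation and (b) also give
$\partial_\theta^\alpha U=Uf_\alpha^w$ on $\cS$, where $f_\alpha$ is a polynomial
of degree at most $2|\alpha|$ with smooth coefficients. For $|\alpha|\le r$ the
right hand side is Lipschitz in $\theta$ with values in
$\cL(\cH^{s+2r+2};\cH^s)$, whence (iii).
\end{proof}

Positivity lets us treat simple and multiple frequencies $\nu_j$ alike, as
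follows.

\begin{remark}\label{ell}
Fix a closed ball $\cB\subset\g$ centred at $A$, so small that $S:=-JB$ is
positive definite for all $B\in\cB$. The matrix
$S^{1/2}BS^{-1/2}=S^{1/2}JS^{1/2}$ is real, antisymmetric, invertible and smooth
in $B$. Hence
\[
B=T\diag(\im\mu_1,\dots,\im\mu_{2d})T^{-1}\ ,\qquad|T|+|T^{-1}|\le C\ ,
\]
where the real numbers $\mu_1\le\dots\le\mu_{2d}$ come in opposite pairs and
$|\mu_j|\ge1/C$. By Weyl's inequality for Hermitian matrices, each $\mu_j$ is a
Lipschitz function of $B\in\cB$.
\end{remark}

For $B\in\cB$ and $k\ne0$ we define the small divisor
\[
\delta_k(\om,B):=\min_{j,l}|\om\cdot k-\mu_j(B)+\mu_l(B)|\ .
\]
Thus $\gamma_\om=\inf_{k\ne0}|k|^n\delta_k(\om,A)$. The next result is the heart
of the matter, and is proved in Section \ref{sec:cl}.

\begin{theorem}\label{classical}
There are $\eps_*,\sigma,C>0$ with the following property. For
$0<|\eps|<\eps_*$ there is a compact set $\cE_\eps\subset\cD$, with
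$\meas(\cD\setminus\cE_\eps)\le C|\eps|$, on which $\gamma_\om\ge|\eps|$. For
each $\om\in\cE_\eps$ there are $B\in\cB$ and $Y:\T^n\to\g$ such that $G:=e^Y$
satisfies
\begin{equation}\label{conj}
\partial_\om G=(A+\eps P)G-GB\ ,
\end{equation}
and
\begin{equation}\label{est}
|B-A|\le C|\eps|\ ,\qquad|Y|_\sigma\le\frac{C|\eps|}{\gamma_\om}\ ,\qquad
\delta_k(\om,B)\ge\frac{\gamma_\om}{C|k|^{2n}}\quad(k\ne0)\ .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Decreasing $\sigma$, we may assume $|b|_\sigma+|c|_\sigma<\infty$. Apply
\eqref{rule} to \eqref{symbol} with $p=q_Y$. Since
$\int_0^1e^{-uY}(\partial_\om Y)e^{uY}du=G^{-1}\partial_\om G$, equation
\eqref{conj} shows that the new symbol is
\[
q_B(z)+\eps\,\beta\cdot z+\eps c\ ,\qquad\beta:=G^{\rm T}b\ ,\qquad
|\beta|_\sigma\le C\ .
\]
Apply \eqref{rule} again, with the generator
$\ell:=f(\theta)-Jv(\theta)\cdot z$, whose flow is $z\mapsto z+uv$. The symbol
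becomes
\begin{equation}\label{second}
q_B(z)+\big(J(\partial_\om v-Bv)+\eps\beta\big)\cdot\big(z+\tfrac12v\big)
+\eps\big(c+\tfrac12\beta\cdot v\big)-\partial_\om f\ .
\end{equation}
It equals $q_B+e_\infty$ provided that
\[
\partial_\om v-Bv=\eps J\beta\ ,\qquad
\partial_\om f=\eps\big(c+\tfrac12\beta\cdot v\big)-e_\infty\ ,
\]
where $e_\infty$ is the mean value of $\eps(c+\frac12\beta\cdot v)$. We solve
these two equations in turn by Fourier series, with $f$ of zero mean. By Remark
\ref{ell} the divisors satisfy $|\mu_j|\ge1/C$ and, for $k\ne0$,
\[
|\om\cdot k-\mu_j|\ge\tfrac12\delta_{2k}(\om,B)\ ,\qquad
|\om\cdot k|\ge\delta_k(\om,B)\ .
\]
From \eqref{est} and $|\eps|\le\gamma_\om<2\pi$ we obtain real solutions with
\[
|v|_{\sigma/2}\le C|\eps|/\gamma_\om\le C\ ,\qquad|e_\infty|\le C|\eps|\ ,
\qquad|f|_{\sigma/4}\le C|\eps|/\gamma_\om\ .
\]
Put $U_\om:=e^{-\im q_Y^w}e^{-\im\ell^w}$ and $H_\infty:=q_B^w+e_\infty$. Then
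\begin{equation}\label{floquet}
\psi(t)=U_\om(\om t)\,e^{-\im tH_\infty}\,U_\om(0)^*\psi(0)
\end{equation}
solves \eqref{schro} for $\psi(0)\in\cS$. Since the Hamiltonian is symmetric,
any solution in $L^2$ has constant scalar product with these solutions, so it is
also given by \eqref{floquet}. Items (i)--(iii) follow from Lemma
\ref{flow}(2). The diagonal form of $H_\infty$ is Remark \ref{facts}(c).
Numbering the $\nu_j^\infty$ in the same order as the $\nu_j$, Remark \ref{ell}
gives $|\nu_j^\infty-\nu_j|\le C|B-A|\le C|\eps|$. In particular
$H_\infty\ge\sum_j\nu_j-C|\eps|>0$ for small $\eps_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Remark \ref{ell}, $e^{tB}$ is bounded for $t\in\R$. The beginning of the
proof of Lemma \ref{flow} then bounds $e^{-\im tH_\infty}$ on $\cH^s$ uniformly
in $t$. So the three factors in \eqref{floquet} and their inverses are uniformly
bounded on $\cH^s$.
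\end{proof}

\section{A classical reducibility result}\label{sec:cl}

It remains to prove Theorem \ref{classical}.

\subsection{General strategy}

We first explain where the equations come from. Let $G(\tau,\theta)$ be a family
of changes of variables depending on an auxiliary time $\tau\ge0$, with
$G(0)=\uno$ and $\partial_\tau G=GX$. Write the matrix of the transformed system
as $B+F(\tau,\theta)$, where $B$ is the constant matrix, still unknown, that we
want to reach. Then
\begin{equation}\label{gauge}
\partial_\tau F=-\partial_\om X+[B,X]+[F,X]\ ,\qquad B+F(0)=A+\eps P\ ,
\end{equation}
and we must choose $X$ so that $F(\tau)\to0$. Put
\[
w_k:=(1+|k|)^{2n+1}\ ,\qquad L_k(\om,B)M:=\im(\om\cdot k)M-[B,M]\ .
\]
We take $X$ of zero mean, with $L_kX_k=2F_k/w_k$ for $k\ne0$. The differential
equation in \eqref{gauge} becomes
\begin{equation}\label{modes}
\partial_\tau F_k=-\frac2{w_k}F_k+[F,X]_k\quad(k\ne0)\ ,\qquad
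\partial_\tau F_0=[F,X]_0\ .
\end{equation}
As in the construction of a stable manifold, we integrate the damped modes
forward from $\tau=0$ and the zero mode backward from $\tau=\infty$. The initial
condition for the zero mode then determines $B$.

\subsection{Homological equation}

In order to work with all $\om\in\R^n$, we cut off $L_k^{-1}$ near the
resonances. For $\gamma>0$, $B\in\cB$ and $k\ne0$ let
\[
\chi_k:=\min\big(1,|k|^n\delta_k(\om,B)/\gamma\big)\ ,\qquad
R_k(\om,B):=\chi_k^2\,L_k(\om,B)^{-1}\ ,
\]
with $R_k:=0$ when $\chi_k=0$. The map $R_k$ preserves
$\g_\C:=\g+\im\g$, since $L_k$ does, and
$\overline{R_kM}=R_{-k}\overline M$.

\begin{lemma}\label{inv}
One has $|L_k^{-1}|\le C/\delta_k$ when $\delta_k>0$. On the whole of
$\R^n\times\cB$,
\[
|R_k|\le\frac{Cw_k}\gamma\ ,\qquad
|R_k(\om,B)-R_k(\om',B')|\le\frac{Cw_k}{\gamma^2}
\big(|\om-\om'|+|B-B'|\big)\ .
\]
\end{lemma}

\begin{proof}
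With $T$ as in Remark \ref{ell}, $L_k$ multiplies the $(j,l)$ entry of
$T^{-1}MT$ by $\im(\om\cdot k-\mu_j+\mu_l)$. This gives the first bound. Drop the
index $k$ and put $Z:=\chi L^{-1}$, with $Z:=0$ if $\chi=0$. Then
$|R|\le|Z|\le C|k|^n/\gamma$, and
\[
R-R'=(\chi-\chi')(Z+Z')+Z(L'-L)Z'\ .
\]
The last bound follows, since $\chi$ and $L$ have Lipschitz constants at most
$C|k|^{n+1}/\gamma$ and $C|k|$.
\end{proof}

\subsection{The contraction}

Fix $\sigma>0$ such that $\sum_ke^{\sigma|k|}w_k^2|P_k|<\infty$. Let $\cX$ be the
real Banach space of series
$F(\tau,\theta)=\sum_kF_k(\tau)e^{\im k\cdot\theta}$, with
$F_k:[0,\infty)\to\g_\C$ continuous and $F_{-k}=\overline{F_k}$, such that
\[
\|F\|:=\sum_{k\in\Z^n}e^{\sigma|k|}\sup_{\tau\ge0}\,(w_k+\tau)^2|F_k(\tau)|
<\infty\ .
\]
The Duhamel operator of \eqref{modes} is
\[
(\cI N)_k(\tau):=\int_0^\tau e^{-2(\tau-u)/w_k}N_k(u)\,du\quad(k\ne0)\ ,\qquad
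(\cI N)_0(\tau):=-\int_\tau^\infty N_0(u)\,du\ .
\]

\begin{lemma}\label{bil}
If $F,X\in\cX$, then $\cI[F,X]\in\cX$ and $\|\cI[F,X]\|\le C\|F\|\,\|X\|$.
\end{lemma}

\begin{proof}
Let $N=[F,X]$. The function $(w_k+\tau)^2e^{-2\tau/w_k}$ decreases on
$[0,\infty)$, so for $k\ne0$
\begin{equation}\label{duh}
\sup_{\tau\ge0}\,(w_k+\tau)^2|(\cI N)_k(\tau)|\le
\int_0^\infty(w_k+u)^2|N_k(u)|\,du\ .
\end{equation}
This also holds for $k=0$, because there $u\ge\tau$. Next,
$w_{l+m}\le C\max(w_l,w_m)$ and $1\le\min(w_l,w_m)$, so that
\[
(w_{l+m}+u)(1+u)\le C(w_l+u)(w_m+u)\ .
\]
Thus in a product of two modes the higher one supplies the weight, and the lower
one supplies an integrable factor. Precisely, if $a_l$ and $a'_m$ are the terms
of the series defining $\|F\|$ and $\|X\|$, then
\[
e^{\sigma|k|}(w_k+u)^2|N_k(u)|\le\frac C{(1+u)^2}\sum_{l+m=k}a_la'_m\ .
\]
Insert this in \eqref{duh} and sum over $k$.
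\end{proof}

Let $\eta\in(0,1)$ be a small number, independent of $\eps$. Until the last line
of this section the constants $C$ do not depend on $\eta$. Set
\[
\rho:=2|\eps|\Big(1+\sum_ke^{\sigma|k|}w_k^2|P_k|\Big)\ ,\qquad
\gamma:=\rho/\eta\ .
\]
For $\om\in\R^n$ and $F\in\cX$ with $\|F\|\le\rho$, define
\begin{equation}\label{BX}
B:=A+\eps P_0-F_0(0)\ ,\qquad X_0:=0\ ,\qquad
X_k:=\frac2{w_k}R_k(\om,B)F_k\quad(k\ne0)\ .
\end{equation}
This makes sense for small $\eps_*$, because $|B-A|\le2\rho$ and so $B\in\cB$.
Finally let
\[
\Phi_\om(F):=\eps\sum_{k\ne0}e^{-2\tau/w_k}P_ke^{\im k\cdot\theta}+\cI[F,X]\ .
\]

\begin{proposition}\label{fix}
If $\eta$ is small enough, then for every $\om\in\R^n$ the map $\Phi_\om$ has a
unique fixed point in the ball $\|F\|\le\rho$. The corresponding matrix $B(\om)$
satisfies $|B(\om)-B(\om')|\le C\eta|\om-\om'|$.
\end{proposition}

\begin{proof}
Take two pairs $(\om,F)$ and $(\om',F')$, and let $D:=|\om-\om'|+\|F-F'\|$. Since
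$|B-B'|\le\|F-F'\|$, Lemma \ref{inv} gives
\[
\|X\|\le\frac{C\rho}\gamma=C\eta\ ,\qquad
\|X-X'\|\le C\Big(\frac1\gamma+\frac\rho{\gamma^2}\Big)D\le\frac C\gamma D\ .
\]
The first term of $\Phi_\om(F)$ has norm at most $\rho/2$, because
$(w_k+\tau)^2e^{-2\tau/w_k}\le w_k^2$. By Lemma \ref{bil},
\[
\|\Phi_\om(F)\|\le\frac\rho2+C\eta\rho\ ,\qquad
\|\Phi_\om(F)-\Phi_{\om'}(F')\|\le C\eta D\ .
\]
For $C\eta\le1/2$, the map $\Phi_\om$ is thus a contraction of the ball. Applied
to two fixed points, the second inequality gives
$\|F-F'\|\le2C\eta|\om-\om'|$.
\end{proof}

\subsection{Passage to the limit and proof of Theorem \ref{classical}}

\noindent\emph{The set of frequencies.} Define the compact set
\[
\cE_\eps:=\big\{\om\in[\gamma,2\pi-\gamma]^n:\ |k|^n\delta_k(\om,B(\om))\ge\gamma
\ \text{ and }\ |k|^n\delta_k(\om,A)\ge\gamma\ \text{ for all }k\ne0\big\}\ .
\]
On it $\gamma_\om\ge\gamma\ge|\eps|$. For small $\eta$, Remark \ref{ell} and
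Proposition \ref{fix} show that each $\mu_j(B(\om))$ has Lipschitz constant at
most $1/4$ in $\om$. Hence $\om\cdot k-\mu_j(B(\om))+\mu_l(B(\om))$ increases at
a rate at least $|k|/2$ in the direction $k/|k|$. By Fubini's theorem, the part
of $\cD$ where its modulus is less than $\gamma|k|^{-n}$ has measure at most
$C\gamma|k|^{-n-1}$. The same holds with $A$ in place of $B(\om)$. Summing over
$j,l,k$ and adding the boundary layer of the cube, we get
\begin{equation}\label{meas}
\meas(\cD\setminus\cE_\eps)\le C\gamma\ .
\end{equation}

\noindent\emph{The estimates.} Fix $\om\in\cE_\eps$. Let $F$ be the fixed point,
with $B$ and $X$ given by \eqref{BX}. We have
$|B-A|\le2\rho\le2\gamma\le2|k|^n\delta_k(\om,B)$, and therefore
\[
\gamma_\om|k|^{-n}\le\delta_k(\om,A)\le\delta_k(\om,B)+C|B-A|
\le C|k|^n\delta_k(\om,B)\ .
\]
This proves the first and third estimates in \eqref{est}. All the cutoffs
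$\chi_k$ equal $1$, so $R_k=L_k^{-1}$ has norm at most $C|k|^{2n}/\gamma_\om$.
Consequently
\begin{equation}\label{X}
\|X\|\le C\rho/\gamma_\om\le C\eta\ .
\end{equation}

\noindent\emph{The conjugacy.} Let $\cW$ be the Banach algebra of real matrix
functions on $\T^n$ with finite norm $|\cdot|_\sigma$. Note that $\partial_\om$
is bounded from $\cW$ to $C^0$. The maps $\tau\mapsto F(\tau)$ and
$\tau\mapsto X(\tau)$ are continuous in $\cW$, and
\[
|F(\tau)|_\sigma\le\|F\|(1+\tau)^{-2}\ ,\qquad
|X(\tau)|_\sigma\le\|X\|(1+\tau)^{-2}\ .
\]
The equation $F=\Phi_\om(F)$ gives \eqref{modes}, and $F_k(0)=\eps P_k$ for
$k\ne0$. Since $R_k=L_k^{-1}$, the definitions \eqref{BX} then give both
identities in \eqref{gauge}.

Solve the linear equation $\partial_\tau G=GX$, $G(0)=\uno$, in $\cW$. The
solution is symplectic, because $X$ takes values in $\g$. Since
$\int_0^\infty|X(\tau)|_\sigma d\tau\le\|X\|$, it has a limit $G(\infty)$ in
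$\cW$, with $|G(\infty)-\uno|_\sigma\le e^{\|X\|}-1$. Consider the defect
\[
E:=\partial_\om G-(A+\eps P)G+G(B+F)\ .
\]
By \eqref{gauge}, $E(0)=0$ and
\[
\partial_\tau E=EX+G\big(\partial_\tau F+\partial_\om X-[B+F,X]\big)=EX\ .
\]
Hence $E\equiv0$. Letting $\tau\to\infty$, we see that $G(\infty)$ solves
\eqref{conj}.

By \eqref{X}, $G(\infty)$ is close to $\uno$ for small $\eta$. So
$Y:=\log G(\infty)$ is defined in $\cW$ by its power series, takes values in
$\g$, and satisfies $|Y|_\sigma\le C\|X\|\le C|\eps|/\gamma_\om$. We now fix
$\eta$. Then $\gamma$ is a constant multiple of $|\eps|$, and \eqref{meas} is the
required measure estimate.\qed

\appendix

\section{Two examples concerning the statement}\label{app}

These examples justify Remark \ref{explicit} and are not used in the proof. Take
$d=n=1$ and $\nu_1=1$, and let $t_0:=2\pi/\om$. For any reduction
$(U,H_\infty)$ with $U$ defined on $\T$, formula \eqref{floquet} shows that the
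propagator over one period is $U(0)e^{-\im t_0H_\infty}U(0)^*$.

\medskip\noindent\emph{The scalar $e_\infty$ is needed.} Let $W=1$. The
propagator over one period has eigenvalues $e^{-\im t_0(2j+1+\eps)}$, $j\ge0$.
Suppose that $H_\infty$ is unitarily equivalent to
$\nu^\infty(x^2-\partial_x^2)$. Then both $\nu^\infty$ and $3\nu^\infty$ belong
to $\eps+\Z+\om\Z$, and so $2\eps\in\Z+\om\Z$. For $0<|\eps|<1/2$ this holds
only for countably many $\om$.

\medskip\noindent\emph{The constant in (ii) must depend on $\om$.} Let
$W=x\cos\theta$, and let $\om$ be irrational with $|\om-2|\ge|\eps|$. Use
\eqref{second} with $B=A$, $G=\uno$ and
\[
v(\theta)=a\big(\cos\theta,-\tfrac\om2\sin\theta\big)\ ,\qquad
a:=\frac{2\eps}{\om^2-4}\ ,\qquad|a|\le1\ .
\]
It shows that $V:=e^{-\im\ell^w}$ reduces the equation to $H_0$ plus a constant.
Let $g>0$ be the normalized ground state of $H_0$, and let
$g_\theta:=V(\theta)g$. Up to constant phases, $g_0=g(\cdot-a)$ and
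$g_\pi=g(\cdot+a)$.

Now let $(U,H_\infty)$ be any reduction. As $\om$ is irrational, the eigenvalues
of $e^{-\im t_0H_0}$ are simple. Hence $\varphi:=U(0)^*g_0$ spans an eigenspace
of $e^{-\im t_0H_\infty}$, and is an eigenvector of every $e^{-\im tH_\infty}$.
Comparing the two expressions \eqref{floquet} for the solution with datum $g_0$,
we find that $U(\theta)^*g_\theta$ equals $\varphi$ up to a constant phase. Thus
$\big\||g_\theta|-|\varphi|\big\|_0\le\|(\uno-U(\theta))g_\theta\|_0$. Taking
$\theta=0$ and $\theta=\pi$, we obtain
\[
\frac{|\eps|}{C|\om-2|}\le\|g(\cdot-a)-g(\cdot+a)\|_0\le
C\sup_\theta\|\uno-U(\theta)\|_{\cL(\cH^2;\cH^0)}\ .
\]
If $\meas(\cD\setminus\cE_\eps)\to0$ as $\eps\to0$, the sets $\cE_\eps$ contain
such frequencies $\om$ tending to $2$. So no bound $C|\eps|$ can hold uniformly
on $\cE_\eps$.

\end{document}
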